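\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\begin{document}
\begin{center}
{\bf \Large Exact Ground State and Phase Structure of Wilson-'t Hooft Loops in Finite-Temperature Dipole Field Theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}

We first determine the ground state of a quark anti-quark pair in the finite-temperature non-commutative dipole theory by minimizing the classical string energy over all ten-dimensional configurations. For every temperature, orientation of the pair and direction of its scalar coupling, the potential is an exact one-parameter minimum of undeformed ${\cal N}=4$ potentials with shifted centers. The deformation stretches the Coulomb singularity into a segment whose half-length $a$ is independent of the temperature. Along the dipole axis the pair collapses for $L<a$, so the previously reported minimum distance is not a limit on binding, and no temperature removes all bound states. In terms of the dipole parameter $B$, we find $a=\pi B$ for quarks coupled to a charged scalar and $a\approx1.40B$ for a neutral scalar. A comparison inequality for thermal strings gives the critical temperature at which the finite-energy bound states on the axis disappear. It lies between $0.093/B$ and $0.098/B$ in the first case. In the second case it is exactly the temperature at which the undeformed screening length equals $a$. We next obtain the spatial string tension in every direction, and show that monopoles are screened and never repel. Finally, we find the lowest energy at each value of the R-charge, which joins the known static and rotating strings in one family.

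\newpage
\section{Introduction}
In the gauge/gravity duality [1] the energy of a heavy quark pair is the energy of a string joining two points of the boundary [2]. For ${\cal N}=4$ super Yang-Mills theory Maldacena found a Coulomb potential. Its coefficient depends on the angle between the scalar couplings of the two quarks and vanishes when this angle is $\pi$.

At finite temperature the string can break into two pieces which end on the horizon, and the pair is screened [3,4]. The role of the internal angle in screening was examined in [5]. Spatial loops in the same backgrounds describe confined quarks and screened monopoles in one dimension fewer [3,6].

The supergravity duals of the non-commutative dipole theories were constructed in [7,8], and Alishahiha and Yavartanoo [8] computed the first correction to the Coulomb law. Huang noticed that the static string solutions stop at a minimum distance [9] and then treated the thermal theory [10]. From asymptotic expansions and numerical plots he concluded that the pair is bound only in a window $L_{min}<L<L_{max}$, which closes at a critical temperature. He also reported a repulsion between monopoles and a first-order transition to a rotating string. More recently Hammond and Itsios [11] found numerically a similar short-distance wedge in dipole deformations of a confining theory. In all these calculations the string has no profile on the internal sphere, and the branches of one ansatz are compared with each other. The configuration of lowest energy was thus left undetermined.

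In section II we solve the minimization problem without an ansatz. The main result is formula (2.7). Together with the comparison inequality (2.20) it gives the singular set of the potential, the region of binding and the critical temperature. The resulting phase diagram extends and corrects that of [10].

In section III we find the tension of the spatial Wilson loop for every orientation and scalar coupling. In section IV we show that the 't Hooft loop is screened. In section V we admit time-dependent strings and identify the parameter in (2.7) with the R-charge. The last section is a summary.

Note that several ideas used below have appeared before. A TsT transformation is known to act on a string by twisting its boundary conditions in proportion to its charges [12], and this is the origin of the shift in (2.7). Minimal surfaces which stay near the cutoff are known from the entanglement entropy of non-local theories [13], where Karczmarek and Rabideau found a critical strip width in the dipole theory. Haque and Hashimoto [14] explained the undeformed potential of a moving pair in non-commutative Yang-Mills theory by the vanishing of its canonical momentum. R-charged flux tubes of the undeformed theory at zero temperature were studied in [15,16], and they cease to bind at a critical charge [16].

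\section{Temporal Wilson Loop: the Ground State}
\subsection{Supergravity Background}
We set $\alpha'$ and the AdS radius to one and describe $S^5$ by a unit vector $n\in\mathbb R^6$. The background of [10], in the notation of [8], is
\begin{equation}
ds^2=U^2\Big[-h\,dt^2+dx^2+dy^2+\frac{dz^2}{\Delta}\Big]+\frac{dU^2}{U^2h}+d\Sigma^2,\qquad
d\Sigma^2=dn^2-\frac{U^2(v\cdot dn)^2}{\Delta},
\end{equation}
\begin{equation}
B_2=\frac{U^2}{\Delta}(v\cdot dn)\wedge dz,\qquad e^{-2\Phi}=\Delta=1+U^2|v|^2,\qquad h=1-\frac{U_T^4}{U^4}.
\end{equation}
Here $U_T=\pi T$ and $v=Mn$, where the real antisymmetric matrix $M$ has eigenvalues $(\pm iB,\pm iB,0,0)$. Thus $|v|=B\sin\chi$, where $\chi\in[0,\pi/2]$ is the angle between $n$ and $\ker M$. In the coordinates of [10], $\sin\chi=\sin\theta_1\sin\theta_2$. The unit vector $\nabla\chi$ is orthogonal to $v$, so
\[
d\Sigma^2\ge d\chi^2 .
\]
Equality holds on the meridians $n=e_0\cos\chi+e_1\sin\chi$, with fixed unit vectors $e_0\in\ker M$ and $e_1\perp\ker M$.

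Both ends of the string sit at $U=\Lambda$ and at the same point $n$, with $\chi=\chi_0$. We call the quarks {\it charged} if $\chi_0=\pi/2$ and {\it neutral} if $\chi_0=0$, according to the scalar to which they couple. Their separation has components $L_z\ge0$ along the dipole axis and $L_\perp\ge0$ across it, and $L^2=L_\perp^2+L_z^2$. The case treated in [10] is $\chi_0=\pi/2$, $L_\perp=0$. The string is classical throughout, so the strong coupling limit is taken before $\Lambda\to\infty$.

\subsection{Reduction to the Undeformed Theory}
The field $B_2$ does not couple to a static string. Its energy is therefore $1/2\pi$ times its length in the metric
\begin{equation}
d\ell^2=dU^2+U^4h\Big(dx^2+dy^2+\frac{dz^2}{\Delta}\Big)+U^2h\,d\Sigma^2 .
\end{equation}
We define the potential by
\[
H=\lim_{\Lambda\to\infty}H_\Lambda,\qquad 2\pi H_\Lambda=\inf\int d\ell-2(\Lambda-U_T),
\]
where the infimum is over all curves in $U\ge U_T$ joining the endpoints. Motion along the horizon has zero length, so the free pair is included and $H_\Lambda\le0$. Extending a curve radially shows that $H_\Lambda$ is non-increasing in $\Lambda$. Hence $H=\inf_\Lambda H_\Lambda$, which may be $-\infty$.

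Let $H_0(L,\theta)$ be defined in the same way from the undeformed metric
\begin{equation}
d\ell_0^2=dU^2+U^4h\,dx^2+U^2h\,d\theta^2 ,
\end{equation}
for endpoints separated by $L$ in $x$ and by $\theta$ in the last coordinate, which runs over the real line.

To relate the two problems we introduce an extra coordinate $\zeta$ and the metrics
\begin{equation}
\begin{split}
d\hat\ell^2&=dU^2+U^4h\big[dx^2+dy^2+(dz-d\zeta)^2\big]+U^2h\,d\gamma^2,\\
d\gamma^2&=d\chi^2+\frac{d\zeta^2}{B^2\sin^2\chi}.
\end{split}
\end{equation}
Where $\chi=0$ we require $d\zeta=0$ and omit the last term. Let $\Theta(\zeta)$ be the $\gamma$-distance from $(\chi_0,0)$ to $(\chi_0,\zeta)$. It depends on neither $T$ nor $\Lambda$. Expanding the squares verifies the identity
\begin{equation}
U^2(dz-d\zeta)^2+\frac{d\zeta^2}{|v|^2}=\frac{U^2dz^2}{\Delta}+\frac{\Delta}{|v|^2}\Big(d\zeta-\frac{U^2|v|^2}{\Delta}dz\Big)^2 .
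\end{equation}
We write $L_\zeta=\sqrt{L_\perp^2+(L_z-\zeta)^2}$.

First take any curve for (2.3), and define $\zeta$ along it by $d\zeta=U^2|v|^2dz/\Delta$, starting from zero. Equation (2.6) and $d\Sigma^2\ge d\chi^2$ give $d\ell\ge d\hat\ell$. Now replace the point $(x,y,z-\zeta)$ by its Euclidean distance from its initial position, and the point $(\chi,\zeta)$ by its $\gamma$-distance from its initial position. By the triangle inequality the length does not increase. We obtain a curve for (2.4) with separations $L_\zeta$ and $\Theta(\zeta)$, where $\zeta$ is the final value.

Conversely, fix $\zeta$ and take any curve for (2.4) with these separations. We may assume $0\le\theta\le\Theta(\zeta)$, since clipping $\theta$ shortens the curve. Regard $x$ as the position on a straight line in $(x,y,z-\zeta)$, and $\theta$ as the arc length on a shortest $\gamma$-curve (found in 2.3). Let $n$ move on a meridian. This defines a string with the required endpoints, and (2.6) gives $d\ell\le d\hat\ell=d\ell_0$.

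The two constructions prove that
\begin{equation}
\boxed{\;H(L_\perp,L_z)=\inf_{\zeta}\;H_0\Big(\sqrt{L_\perp^2+(L_z-\zeta)^2},\ \Theta(\zeta)\Big)\;}
\end{equation}
for all $T$, $B$ and $\chi_0$. The formula holds at each finite $\Lambda$, and also in the limit because the infima over $\zeta$ and $\Lambda$ commute. As $\Theta$ is even, only $\zeta\ge0$ is needed.

The same proof applies to an arbitrary dipole matrix with eigenvalues $\pm iB_j$. One takes $d\gamma^2=\sum d\mu_j^2+d\zeta^2/\sum B_j^2\mu_j^2$, where $\mu_j$ are the lengths of the projections of $n$ on the three invariant planes.

\subsection{The Effective Angle}
For charged quarks $d\gamma\ge|d\zeta|/B$, with equality on $\chi=\pi/2$. Thus $\Theta=\zeta/B$.

Now let $\chi_0<\pi/2$ and $\zeta>0$, and let $k$ be the largest value of $\sin\chi$ on a given curve. The Cauchy-Schwarz inequality gives
\[
d\gamma\ge \frac{d\zeta}{Bk}+\sqrt{1-\frac{\sin^2\chi}{k^2}}\;|d\chi| .
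\]
The curve crosses the interval from $\chi_0$ to $\arcsin k$ at least twice, so its length is at least
\[
G(k)=\frac{\zeta}{Bk}+2\int_{\chi_0}^{\arcsin k}d\chi\sqrt{1-\frac{\sin^2\chi}{k^2}} .
\]
Substituting $\sin\chi=k\sin\phi$ and $\sin\chi_0=k\sin\phi_0$ we find $G'(k)=[\zeta(k)-\zeta]/(Bk^2)$, where
\begin{equation}
\zeta(k)=2B\int_{\phi_0}^{\pi/2}\frac{k^2\sin^2\phi\;d\phi}{\sqrt{1-k^2\sin^2\phi}} .
\end{equation}
This increases from $0$ to $\infty$ as $k$ goes from $\sin\chi_0$ to $1$. Hence $G$ is smallest where $\zeta(k)=\zeta$. For this $k$, the curve which rises and falls once while saturating the Cauchy-Schwarz inequality has the right endpoints. Therefore
\begin{equation}
\Theta=2k\int_{\phi_0}^{\pi/2}\frac{d\phi}{\sqrt{1-k^2\sin^2\phi}},\qquad \frac{d\Theta}{d\zeta}=\frac1{Bk}.
\end{equation}
In particular $\Theta$ is increasing and concave. We define the length $a$ by $\Theta(a)=\pi$. With $K$ and $E$ the complete elliptic integrals of modulus $k$,
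\begin{equation}
\begin{array}{lll}
\mbox{charged:}& \Theta=\zeta/B,& a=\pi B,\\[1mm]
\mbox{neutral:}& \Theta=2kK,\quad \zeta=2B(K-E),\quad& a\approx1.40B\quad(k^2\approx0.628).
\end{array}
\end{equation}

\subsection{A Comparison Inequality for Thermal Strings}
We begin with some elementary properties of $H_0$. Write a curve with its $x$ and $\theta$ coordinates scaled by the total separations. Its length is then a non-decreasing concave function of $(L^2,\theta^2)$, and so is the infimum $H_0$. Next we have
\begin{equation}
H_0\big|_{T=0}\le H_0\le H_0\big|_{T=0}+T .
\end{equation}
The lower bound follows from the map $U\to U-U_T$, since $U^2h\ge(U-U_T)^2$ and $U^4h\ge(U-U_T)^4$. For the upper bound, a curve of the $T=0$ geometry either stays in $U>U_T$, where the thermal metric is smaller, or has length at least $2(\Lambda-U_T)$.

At $T=0$ the $(U,\theta)$ surface is flat. The distance between the endpoints on it is $2\Lambda\sin(\theta/2)$ for $\theta<\pi$ and $2\Lambda$ otherwise. By (2.11), at every temperature,
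\begin{equation}
H_0(0,\theta)=-\infty\quad(\theta<\pi),\qquad H_0(L,\theta)=0\quad(\theta\ge\pi).
\end{equation}
The infimum in (2.7) can thus be restricted to $0\le\zeta<a$.

A unit-speed geodesic of (2.4) has two constants, $p=U^4h\dot x$ and $q=U^2h\dot\theta$. Let $U_0$ be its turning point and $h_0=h(U_0)$. Then $p^2=mh_0U_0^4$ and $q^2=(1-m)h_0U_0^2$ for some $m\in[0,1]$. With $s=U_0/U$ and $m'=1-(1-m)h_0\ge m$ we have $h\dot U^2=(1-s^2)(1+m's^2)$. The separations of the complete geodesic are
\begin{equation}
L=\frac{2\sqrt m}{U_0}\int_0^1 s^2\rho\,ds,\qquad \theta=2\sqrt{1-m}\int_0^1\rho\,ds,
\end{equation}
\begin{equation}
\rho=\frac{\sqrt{h_0/h}}{\sqrt{(1-s^2)(1+m's^2)}}\ \le\ \rho_0\equiv\frac1{\sqrt{(1-s^2)(1+ms^2)}} .
\end{equation}
Its subtracted energy ${\cal E}$ is given by $\pi{\cal E}=\int_{U_0}^\infty(|\dot U|^{-1}-1)\,dU-(U_0-U_T)$.

If $L>0$ and $H_0<0$, then $H_0$ equals the energy of such a geodesic. To see this, note that a curve whose lowest point is $U_0$ has subtracted energy at least $-(U_0-U_T)/\pi$. For large $\Lambda$ the competing curves therefore stay a fixed distance from the horizon, and a minimizing geodesic exists. Equations (2.13) and (2.14) give $U_0\le2/L$. So $(U_0,m)$ converges along a sequence $\Lambda\to\infty$, and the three integrals converge because they are dominated by their $T=0$ forms. It also follows that $H_0$ is finite for $L>0$. By concavity it is continuous for $L,\theta>0$, and $H_0(L,0)$ is continuous for $L>0$.

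Now truncate a complete geodesic at $U=\Lambda$, rescale $x$ and $\theta$, and use the result as a trial curve. From $\sqrt{1+u}\le1+u/2$ we obtain, as $\Lambda\to\infty$,
\begin{equation}
2\pi H_0(\lambda_1L,\lambda_2\theta)\le2\pi{\cal E}+\tfrac12(\lambda_1^2-1)\,pL+\tfrac12(\lambda_2^2-1)\,q\theta .
\end{equation}

At $T=0$ these geodesics are Maldacena's solutions [2]. Put
\[
I(m)=\int_0^1\rho_0\,ds,\qquad D(m)=\int_0^1s^2\rho_0\,ds .
\]
The identity $\frac{d}{ds}(s\rho_0)^{-1}=-(s^{-2}+ms^2)\rho_0$ gives $\pi{\cal E}=-mU_0D<0$. The angle decreases from $\pi$ to $0$ as $m$ goes from $0$ to $1$, so there is one geodesic for each $L>0$ and $\theta<\pi$. Hence
\begin{equation}
H_0\big|_{T=0}=-\frac{\Omega(\theta)}L,\qquad \Omega=\frac2\pi m^{3/2}D^2,\qquad \theta=2\sqrt{1-m}\;I ,
\end{equation}
with $\Omega_0\equiv\Omega(0)=4\pi^2/\Gamma(1/4)^4\approx0.2285$. Since (2.15) is an equality at $\lambda_1=\lambda_2=1$, the derivatives of its two sides agree there, and
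\begin{equation}
\Omega'(\theta)=-\frac{qL}{2\pi}=-\frac1\pi\sqrt{m(1-m)}\;D .
\end{equation}

We return to $T>0$. Consider a geodesic with parameter $m$ and angle $\theta\in(0,\pi)$, and let $m_\theta$ be the parameter which gives the same angle in (2.16). By (2.14), $\theta\le2\sqrt{1-m}\,I(m)$, and so $m\le m_\theta$. Using (2.14) again, and the fact that $mD(m)$ increases, we find
\begin{equation}
\frac{pL}{q}\le\frac{2mD(m)}{\sqrt{1-m}}\le\frac{2m_\theta D(m_\theta)}{\sqrt{1-m_\theta}}=\frac{\Omega(\theta)}{|\Omega'(\theta)|}.
\end{equation}
Fix $L_1>0$ and let $g(\theta)=H_0(L_1\Omega(\theta)/\Omega_0,\theta)$. Wherever $g<0$ we apply (2.15) to the minimizing geodesic, with $\lambda_1=\Omega(\theta-\delta)/\Omega(\theta)$, $\lambda_2=1-\delta/\theta$ and small $\delta>0$. By (2.18),
\begin{equation}
2\pi\,[g(\theta-\delta)-g(\theta)]\le\delta\Big(pL\frac{|\Omega'|}{\Omega}-q\Big)+O(\delta^2)\le O(\delta^2).
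\end{equation}
Suppose $g(\theta_1)<0$ and take $\epsilon>0$ with $g(\theta_1)+\pi\epsilon<0$. The set of $\theta\in(0,\theta_1]$ on which $g(\theta)\le g(\theta_1)+\epsilon(\theta_1-\theta)$ is closed in that interval. By (2.19) it extends to the left of each of its points, so it accumulates at zero. On the other hand $g(\theta)\ge H_0(L_1\Omega(\theta)/\Omega_0,0)$, which tends to $H_0(L_1,0)$ as $\theta\to0$. Letting $\epsilon\to0$ gives $g(\theta_1)\ge H_0(L_1,0)$. This is also true if $g(\theta_1)=0$. We have shown that, at every temperature,
\begin{equation}
\boxed{\;H_0(L,\theta)\ \ge\ H_0\Big(\frac{\Omega_0}{\Omega(\theta)}L,\ 0\Big),\qquad 0\le\theta<\pi .\;}
\end{equation}

By scale invariance, monotonicity and continuity, $H_0(L,\theta)<0$ exactly when $LT<S(\theta)$, for some function $S$. The value $S_0\equiv S(0)\approx0.24$ is known: it marks the separation at which the connected ${\cal N}=4$ string and the free pair have equal energy [4,17]. The upper bound in (2.11) and the inequality (2.20) give
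\begin{equation}
\Omega(\theta)\le S(\theta)\le\frac{S_0}{\Omega_0}\,\Omega(\theta),\qquad \frac{S_0}{\Omega_0}\approx1.05 .
\end{equation}

\subsection{Phase Structure}
Equations (2.7), (2.11) and (2.16) give
\begin{equation}
H\big|_{T=0}=-\sup_{0\le\zeta<a}\frac{\Omega(\Theta(\zeta))}{\sqrt{L_\perp^2+(L_z-\zeta)^2}},\qquad 0\le H-H\big|_{T=0}\le T ,
\end{equation}
the second relation holding wherever the potentials are finite.

If $L_\perp=0$ and $L_z<a$, the choice $\zeta=L_z$ gives $H=-\infty$. Everywhere else $H$ is finite. This is clear for $L_\perp>0$. For $L_z\ge a$ it follows from $\Omega(\Theta(\zeta))\le{\rm const}\cdot(a-\zeta)$, which holds because $\Omega'$ is bounded and $\Theta\ge\pi\zeta/a$ by concavity. Thus, at every temperature,
\begin{equation}
H=-\infty\iff L_\perp=0\ \mbox{ and }\ L_z<a .
\end{equation}
We call this the collapsed phase. At finite cutoff the straight chord in the $(U,\theta)$ plane gives $H_\Lambda\le T-(\Lambda/\pi)[1-\sin(\Theta(L_z)/2)]$, so the binding energy is a finite fraction of the quark mass. Near the segment (2.22) gives a Coulomb law in the transverse distance,
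\begin{equation}
\lim_{L_\perp\to0}L_\perp H=-\Omega(\Theta(L_z)),\qquad L_z<a .
\end{equation}

Next, by (2.7) the pair is bound exactly when one of the shifted undeformed pairs is bound:
\begin{equation}
H<0\iff \sqrt{L_\perp^2+(L_z-\zeta)^2}<\frac{S(\Theta(\zeta))}{T}\quad\mbox{for some }0\le\zeta<a .
\end{equation}
The region of binding is a union of balls centered on the segment, and (2.21) fixes their radii to about five per cent. On the axis the screening length is
\begin{equation}
L_s(T)=\sup_{0\le\zeta<a}\Big[\zeta+\frac{S(\Theta(\zeta))}T\Big]\ \ge\ a .
\end{equation}
Bound states of finite energy on the axis occupy the interval $a\le L<L_s$. This interval is non-empty exactly when $T<T_c$, where
\begin{equation}
T_c=\sup_{0\le\zeta<a}\frac{S(\Theta(\zeta))}{a-\zeta}.
\end{equation}

For charged quarks (2.21) gives $c\le BT_c\le cS_0/\Omega_0$, where $c=\max\Omega(\theta)/(\pi-\theta)$. The last ratio is the mean of $|\Omega'|$ over $[\theta,\pi]$. By (2.17), $|\Omega'|$ is log-concave in $m$, because $(\ln\sqrt{m(1-m)})''\le-4$ and $(\ln D)''\le D''/D\le3/4$. It decreases for $m\ge1/2$. The mean therefore increases with $m$ until it meets $|\Omega'|$, and decreases afterwards. At $m=0.7$ the tabulated elliptic integrals give $I\approx1.3696$ and $D\approx0.6396$. There the mean is $0.0929$ and $|\Omega'|$ is $0.0933$, so $c$ lies between these two numbers. To the digits shown,
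\begin{equation}
0.093\le BT_c\le0.098\qquad\mbox{(charged quarks)}.
\end{equation}

Let us compare these results with [10].
\\
1. For charged quarks on the axis, stationarity of (2.7) in $\zeta$ gives $q=Bp$. Then $\dot U^2=1-p^2(1+B^2U^2)/(U^4-U_T^4)$, which is the static solution of [10]. Its lowest branch is the ground state for $\pi B<L<L_s$.
\\
2. The length $L_{min}$ of [9,10] is a local minimum of $L(U_0)$ and is smaller than $\pi B$. By (2.23), none of the solutions with $L<\pi B$ is a ground state. The competing strings have a turning point of order $\Lambda$, and they are missed if $\Lambda\to\infty$ is taken at fixed $U_0$. The same happens for the entanglement surfaces of [13].
\\
3. A critical temperature does exist, but it removes only the finite-energy bound states on the axis. By (2.25), a neighborhood of the open segment remains bound at every temperature.

\subsection{Neutral Quarks}
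A string which stays at $\chi=0$ does not feel the deformation. We now ask when it is the ground state. Let $w(\zeta)=\Omega(\Theta(\zeta))/\Omega_0$, so that $w(0)=1$ and $w(a)=0$. Equations (2.9), (2.10), (2.16) and (2.17) give
\begin{equation}
kK(k)=\sqrt{1-m}\;I(m),\qquad -w'(\zeta)=\frac{F}{\pi B\Omega_0},\qquad F=\frac{\sqrt m\,D(m)K(k)}{I(m)} .
\end{equation}
We show that $F$ increases with $m$. Put $\kappa=-I'/I>0$. Differentiating the first relation, with $d(kK)/dk=E/(1-k^2)$, we get
\[
\frac{d\ln K}{dm}=-\Big[1-\frac{(1-k^2)K}{E}\Big]\Big[\frac1{2(1-m)}+\kappa\Big].
\]
The mean of $\sin^2\phi$ with weight $(1-k^2\sin^2\phi)^{-1/2}$ is at least $1/2$, so $E\le(1-k^2/2)K$. Also $k^2\le1-m$, because $K\ge\pi/2\ge I$. The first bracket is therefore at most $k^2/(2-k^2)\le(1-m)/(1+m)$. The definition of $D$ gives $D'/D\ge-1/[2(1+m)]$. Adding the four contributions,
\begin{equation}
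\frac{d\ln F}{dm}\ge\frac{1-m}{2m(1+m)}+\frac{2m\kappa}{1+m}>0 .
\end{equation}
Since $m$ decreases with $\zeta$, the function $w$ is convex, and $w\le1-\zeta/a$.

Suppose now that $L^2\ge aL_z$. We have
\[
L_\zeta^2-L^2\Big(1-\frac\zeta a\Big)^2=\zeta\Big[2\Big(\frac{L^2}a-L_z\Big)+\zeta\Big(1-\frac{L^2}{a^2}\Big)\Big].
\]
The bracket is linear in $\zeta$. It is non-negative at $\zeta=0$ and equals $[L_\perp^2+(L_z-a)^2]/a$ at $\zeta=a$. Hence $L_\zeta\ge wL$ for $0\le\zeta<a$, and (2.20) shows that the infimum in (2.7) is attained at $\zeta=0$:
\begin{equation}
H=H_0(L,0)\qquad\mbox{for }L^2\ge aL_z\mbox{ and all }T .
\end{equation}
On the axis the potential is thus exactly the ${\cal N}=4$ potential for $L\ge a$, and is $-\infty$ for $L<a$. It follows that
\begin{equation}
L_s=\max(a,\,S_0/T),\qquad T_c=S_0/a\approx0.17/B\qquad\mbox{(neutral quarks)}.
\end{equation}

The undeformed string also fails to be the ground state in a region off the axis. From $I(1)D(1)=\pi/4$ we get $w'(0)=-1/B$. The ratio $w/L_\zeta$ in (2.22) then increases at $\zeta=0$ whenever $L^2<BL_z$. In this region, at $T=0$, the string lowers its energy by leaving $\chi=0$.

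The phases on the axis are collected in table 1.
\\
\\
{\it Table 1. Phase structure along the dipole axis. The middle phase is absent for $T\ge T_c$.}
\begin{center}
\begin{tabular}{|l|c|c|c|c|}\hline
 & collapsed & bound, finite $H$ & free & $BT_c$\\ \hline
charged & $L<\pi B$ & $\pi B\le L<L_s$ & $L\ge L_s$ & $0.093$ to $0.098$\\ \hline
neutral & $L<a\approx1.40B$ & $a\le L<S_0/T$ & $L\ge L_s$ & $BS_0/a\approx0.17$\\ \hline
\end{tabular}
\end{center}

\section{Spatial Wilson Loop: the String Tension}
The confining 3D and 4D theories come from the Euclidean D3 and D4 backgrounds of [10]. For a worldsheet which is invariant along $y$, the energy is $1/2\pi$ times the length in
\begin{equation}
d\ell^2=\frac{dU^2}{h}+U^\nu\Big(dx^2+\frac{dz^2}\Delta\Big)+U^2d\Sigma^2,\qquad h=1-\frac{U_T^\nu}{U^\nu}.
\end{equation}
Here $\nu=4$ for D3, while $\nu=3$ and $n\in S^4$ for D4. We have omitted directions which can only add length. Let $\alpha$ be the angle between the separation and the dipole axis, and let $L\to\infty$ at fixed $\Lambda$.

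We have $U^\nu/\Delta\ge U^\nu/(1+B^2U^2)$, and the right side increases with $U$. Every curve is therefore at least as long as a straight segment at $U=U_T$, $\chi=\pi/2$. Conversely, a string can descend to $U_T$, move to $\chi=\pi/2$, follow that segment and return. The extra length is independent of $L$. The tension is thus exactly
\begin{equation}
\sigma(\alpha)=\frac{U_T^{\nu/2}}{2\pi}\sqrt{\sin^2\alpha+\frac{\cos^2\alpha}{1+B^2U_T^2}} .
\end{equation}

At $\alpha=0$ this is the value found in [10]. It is independent of $\Lambda$ and of $\chi_0$. In particular, a string held at $\chi=0$ has the undeformed tension and is not the lowest state of a long neutral pair unless $\alpha=\pi/2$. For D4 the order of limits matters, since a segment along $z$ at $U=\Lambda$ and $\chi>0$ has length of order $L\sqrt\Lambda$, which is much less than $\Lambda$ at fixed $L$.

\section{'t Hooft Loop in the 4D Theory}
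The monopole is a D2-brane wrapped on the Euclidean time circle [6]. We take it to be invariant along that circle and along $y$, so the pull-back of $B_2$ vanishes. With $e^{-2\Phi}=\Delta U^{-3/2}$, the action used in [10] is proportional to the length in
\begin{equation}
d\ell^2=\Delta\big[dU^2+U^3h\,dx^2+U^2h\,d\Sigma^2\big]+U^3h\,dz^2 .
\end{equation}
Contracting $x$ and $z$ by a common factor cannot lengthen a curve. The potential is therefore non-decreasing in $L$ in every direction, and the force is never repulsive.

To establish screening, let $d$ be the distance from an endpoint to the horizon, so that the free pair has length $2d$. Suppose a connecting curve has length $\ell<2d$. Its lowest point then satisfies $U_T<U_0\le\Lambda$. Delete its motion in $x$ and $z$. By $\sqrt{1-u}\le1-u/2$ and the Cauchy-Schwarz inequality, this saves a length of at least
\[
\frac{(U_0^3-U_T^3)L^2}{2\ell}\ \ge\ \frac{3U_T^2(U_0-U_T)L^2}{4d}.
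\]
Now cut the curve at $U_0$ and join both halves radially to the horizon. This costs at most $2(U_0-U_T)\sqrt{1+B^2\Lambda^2}$. The new configuration has length at least $2d>\ell$, so the cost must exceed the saving. Hence the potential vanishes identically for
\begin{equation}
L^2\ge\frac{8d\sqrt{1+B^2\Lambda^2}}{3U_T^2}.
\end{equation}

We add two comments.
\\
1. At any fixed cutoff the monopoles are screened, in agreement with the confinement of quarks found in section III. For neutral monopoles more is true. Since $\Delta\,d\Sigma^2\ge dn^2$, the metric (4.1) is at least the undeformed metric, with equality on $\chi=0$. Their potential is therefore exactly that of [6].
\\
2. The repulsion reported in [10] comes from the large-$U_0$ limit of its equation (4.4). That limit is a positive multiple of
\[
BU_0^2\Big[\int_1^\infty y\Big(\frac1{\sqrt{1-y^{-3}}}-1\Big)dy-\frac12\Big].
\]
Equation (4.6) of [10] keeps only the term $-1/2$. The integral exceeds $\int_1^\infty dy/(2y^2)=1/2$, so the energy of this branch is in fact positive.

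\section{Rotating Strings and the R-charge}
We return to (2.1) and allow arbitrary time dependence. As in [10], the endpoints may slide along the orbits $n\to e^{\varphi M/B}n$. Neutral endpoints are fixed points of this rotation.

In the gauge $\tau=t$, let $P_i/2\pi$ be the canonical momentum density and $\Pi_i/2\pi$ its Nambu-Goto part. A prime now denotes $\partial_\sigma$. The coupling to $B_2$ gives $P_n=\Pi_n+U^2z'v/\Delta$. The constraint is $\Pi_iX'^i=0$, and the total energy is
\begin{equation}
\frac1{2\pi}\int d\sigma\sqrt{\ell'^2+U^2h\,g^{ij}\Pi_i\Pi_j}\;,
\end{equation}
with $\ell$ the length (2.3) and $g_{ij}$ the spatial part of (2.1). We now define $\zeta$ along the string by $\zeta'=v\cdot P_n$. Its total change is $\zeta=2\pi BJ$, where $J$ is the R-charge conjugate to $\varphi$. Since $g_{ij}v^iv^j=|v|^2/\Delta$, the Cauchy-Schwarz inequality gives
\begin{equation}
g^{ij}\Pi_i\Pi_j\ge\frac{\Delta}{|v|^2}(v\cdot\Pi_n)^2=\frac\Delta{|v|^2}\Big(\zeta'-\frac{U^2|v|^2}\Delta z'\Big)^2 .
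\end{equation}
This is the last term of (2.6), so the energy is at least $\frac1{2\pi}\int d\hat\ell$.

Equality holds when $n$ lies on a meridian and $\Pi_i\propto g_{ij}v^j$. Such data obey the constraint, because $v\cdot n'=0$, and they realize every curve for $d\hat\ell$. The two constructions of 2.2 therefore give the lowest subtracted energy at fixed charge:
\begin{equation}
H_J=H_0\Big(\sqrt{L_\perp^2+(L_z-2\pi BJ)^2},\ \Theta(2\pi BJ)\Big),\qquad H=\inf_JH_J .
\end{equation}
Thus no time-dependent string has lower energy than the static ground state. A string which minimizes the energy at fixed $J$ rotates rigidly. Along a smooth branch with $J\ge0$ its angular velocity is
\begin{equation}
\omega=\frac{\partial H_J}{\partial J}=B\Big(q\,\frac{d\Theta}{d\zeta}-p\,\frac{L_z-\zeta}{L_\zeta}\Big).
\end{equation}

We close this section with three comments.
\\
1. At $J=0$ the potential is undeformed. For charged quarks on the axis (5.4) then gives $|\omega|=Bp=B\sqrt{U_0^4-U_T^4}$. This is the rotating string of [10]. It is independent of $B$ because it has no R-charge, in analogy with [14]. By (5.3) it never lies below the static ground state, so the ground state makes no transition to it.
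\\
2. When the 't Hooft coupling $\lambda$ is restored, $J=\sqrt\lambda\,\zeta/2\pi B$ and the dipole length of a unit charge is $2\pi B/\sqrt\lambda$. Hence $\zeta$ is the length of $J$ dipoles placed end to end, and the flux tube spans only the remaining distance. The half-length $a$ is the dipole length times the charge at which $H_J$ vanishes for all separations. In the limit $B\to0$ at fixed $J$ this is a critical charge of the kind found in [16].
\\
3. For neutral quarks $J$ is conserved. A rectangular loop without charged insertions then selects $J=0$ and measures $H_0(L,0)$. The energies in sections II and III are those of the ground state over all charge sectors.

\section{Conclusion}
We have found the lowest classical energy of a quark pair in the thermal dipole theory, for every separation vector, scalar coupling and R-charge. The potential (2.7) is the lower envelope of undeformed potentials centered on a segment of half-length $a$. It is singular exactly on the interior of that segment, and the region of binding is the union of balls (2.25). The critical temperature (2.27) governs only the finite-energy bound states on the axis. For neutral quarks it equals $S_0/a$. For charged quarks we have no closed form, but the comparison inequality fixes it to about five per cent.

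We have also obtained the spatial string tension in every direction and shown that monopoles are screened at any fixed cutoff. The static and rotating strings of earlier work are the members of the family (5.3) with $\omega=0$ and $J=0$. Quantum corrections on the worldsheet, which may matter near the singular segment, have not been considered.

\newpage
{\bf \Large References}
\begin{enumerate}
\item J. M. Maldacena, ``The large N limit of superconformal field theories and supergravity,'' Adv. Theor. Math. Phys. 2 (1998) 231 [hep-th/9711200].
\item J. M. Maldacena, ``Wilson loops in large N field theories,'' Phys. Rev. Lett. 80 (1998) 4859 [hep-th/9803002]; S.-J. Rey and J.-T. Yee, ``Macroscopic strings as heavy quarks in large N gauge theory and anti-de Sitter supergravity,'' Eur. Phys. J. C22 (2001) 379 [hep-th/9803001].
\item E. Witten, ``Anti-de Sitter space, thermal phase transition, and confinement in gauge theories,'' Adv. Theor. Math. Phys. 2 (1998) 505 [hep-th/9803131].
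\item S.-J. Rey, S. Theisen and J.-T. Yee, ``Wilson-Polyakov loop at finite temperature in large N gauge theory and anti-de Sitter supergravity,'' Nucl. Phys. B527 (1998) 171 [hep-th/9803135]; A. Brandhuber, N. Itzhaki, J. Sonnenschein and S. Yankielowicz, ``Wilson loops in the large N limit at finite temperature,'' Phys. Lett. B434 (1998) 36 [hep-th/9803137].
\item H. Dorn and T. H. Ngo, ``On the internal space dependence of the static quark-antiquark potential in ${\cal N}=4$ SYM plasma wind,'' arXiv:0707.2754.
\item A. Brandhuber, N. Itzhaki, J. Sonnenschein and S. Yankielowicz, ``Wilson loops, confinement, and phase transitions in large N gauge theories from supergravity,'' JHEP 9806 (1998) 001 [hep-th/9803263].
\item A. Bergman and O. J. Ganor, ``Dipoles, twists and noncommutative gauge theory,'' JHEP 0010 (2000) 018 [hep-th/0008030]; A. Bergman, K. Dasgupta, O. J. Ganor, J. L. Karczmarek and G. Rajesh, ``Nonlocal field theories and their gravity duals,'' Phys. Rev. D65 (2002) 066005 [hep-th/0103090].
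\item M. Alishahiha and H. Yavartanoo, ``Supergravity description of the large N noncommutative dipole field theories,'' JHEP 0204 (2002) 031 [hep-th/0202131].
\item W.-H. Huang, ``On the supergravity description of Wilson loop in non-commutative dipole field theory,'' arXiv:0706.2410.
\item W.-H. Huang, ``Wilson-t'Hooft loops in finite-temperature non-commutative dipole field theory from dual supergravity,'' arXiv:0706.3663.
\item M. Hammond and G. Itsios, ``Holographic observables in TsT deformations of confining theories,'' arXiv:2602.13403.
\item S. Frolov, ``Lax pair for strings in Lunin-Maldacena background,'' hep-th/0503201; E. Imeroni, ``On deformed gauge theories and their string/M-theory duals,'' arXiv:0808.1271.
\item J. L. F. Barb\'on and C. A. Fuertes, ``Holographic entanglement entropy probes (non)locality,'' arXiv:0803.1928; J. L. Karczmarek and C. Rabideau, ``Holographic entanglement entropy in nonlocal theories,'' arXiv:1307.3517.
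\item S. S. Haque and A. Hashimoto, ``Mass-spin relation for quark anti-quark bound states in non-commutative Yang-Mills theory,'' arXiv:0903.4841.
\item A. A. Tseytlin and K. Zarembo, ``Wilson loops in N=4 SYM theory: rotation in $S^5$,'' hep-th/0207241; N. Gromov and A. Sever, ``Analytic solution of Bremsstrahlung TBA,'' arXiv:1207.5489.
\item ``Probing the dynamics of stringy flux tubes with large $R$-charge,'' arXiv:2512.15698, and references therein.
\item H. Liu, K. Rajagopal and Y. Shi, ``Robustness and infrared sensitivity of various observables in the application of AdS/CFT to heavy ion collisions,'' arXiv:0803.3214.
\end{enumerate}
\end{document}
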